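\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Conv}{\operatorname{Conv}}

\title[Combination theorems for complexes of groups]{Convex projective combination theorems\\ for complexes of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

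\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel proved a combination theorem for graphs of groups acting on properly convex open sets, under a condition called occultation. We extend it from trees to graphs with finite intervals and no infinite clique, and we find the exact condition under which occultation propagates. For arbitrary graphs, hence for arbitrary developable complexes of groups, we prove a second combination theorem. There occultation is replaced by local convexity and a lower bound $\log 2$ on local Hilbert distances, and this constant is optimal in every dimension. We deduce a necessary and sufficient local condition for a finite complex of naively convex cocompact groups to combine into a (naively) convex cocompact group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A combination theorem identifies the group generated by several discrete groups from their position relative to one another. The model statements are those of Klein and Maskit \cite{Ma} for Kleinian groups. Baker--Cooper \cite{BC} gave a version for convex hyperbolic manifolds. Dey--Kapovich \cite{DK} gave one for Anosov subgroups, and Dey--Tsouvalas \cite{DT} have since constructed many Anosov amalgams. For groups preserving properly convex open subsets of real projective space, the most general result we know of is due to Danciger--Gu\'eritaud--Kassel \cite[Th.\,3.4]{DGK}. Its hypothesis, \emph{occultation}, asks that each convex set hide its neighbors from one another. All these theorems concern groups acting on trees.

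A second tradition asks when a projective structure assembled from pieces is convex. Vinberg \cite{Vi}, Kapovich \cite{Ka} and Lee \cite{Le} treat polyhedral pieces, under restrictions on the polyhedra or on the gluings. The criteria of Koszul \cite{Kos}, Kobayashi \cite{Kob} and Cooper--Long--Tillmann \cite{CLT} do not restrict the combinatorics, but assume compactness or the completeness of some metric.

The theorem of \cite{DGK} has two limitations. It requires a tree, so it says nothing about groups which do not split. And its hypothesis is far from necessary: it forces distinct edge stabilizers to have finite intersection (Proposition~\ref{prop:acyl}). In this paper we remove both limitations.

\subsection{Occultation on graphs}

We work in the double cover of projective space.

\begin{notation}
Let $V$ be a real vector space with $3\le\dim V<\infty$, and $\Sph$ the sphere of rays of $V$, on which $\SL^\pm(V)$ acts faithfully. An auxiliary scalar product identifies $\Sph$ with a round unit sphere, with distance $|xy|$. A \emph{segment} is a shortest curve between two points of $\Sph$; it is unique unless the points are antipodal.

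An open subset of $\Sph$ is \emph{convex} if the union of its rays is a convex subset of $V\smallsetminus\{0\}$; it then lies in an open hemisphere. A \emph{domain} is a nonempty convex open set whose closure lies in an open hemisphere. Thus domains are the lifts of the nonempty properly convex open subsets of $\PP(V)$. We write $d_O$ for the Hilbert metric of a domain $O$ (see Section~\ref{subsec:hilbert}), and $\Conv(A)$ for the set of rays of the convex cone generated by $A$.

Graphs are connected and simplicial, but need not be locally finite; $d$ is the distance between vertices. A \emph{path} is a finite sequence of vertices in which consecutive terms are equal or adjacent. A graph has \emph{finite intervals} if any two vertices are joined by only finitely many geodesics.

A \emph{graph of domains} is a graph $X$ with a domain $\Omega_v$ for each vertex $v$. We set $K_v:=\overline{\Omega_v}$ and $\Omega_e:=\Conv(\Omega_u\cup\Omega_v)$ for each edge $e=\{u,v\}$, and
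$$U:=\bigcup_v\Omega_v,\qquad \Omega:=\bigcup_e\Omega_e .$$
Suppose a group $\Gamma$ acts on $X$, with vertex stabilizers $\Gamma_v$, and let $\rho:\Gamma\to\SL^\pm(V)$ be a representation. The graph of domains is \emph{$\rho$-equivariant} if $\Omega_{\gamma v}=\rho(\gamma)\Omega_v$ for all $\gamma$ and $v$.
\end{notation}

Typically $\Gamma$ is the fundamental group of a developable complex of groups, and $X$ is the $1$-skeleton of the development (see \cite[Ch.\,III.$\mathcal C$]{BH}), possibly with extra edges. The next definition extends the weak and strong forms of occultation of \cite[\S\,2.1]{DGK}.

\begin{definition}\label{def:occ}
A curve $c:[0,\ell]\to\Sph$ \emph{runs along} a geodesic $(v_0,\dots,v_n)$ of $X$ if there are times $0=t_0\le\dots\le t_n=\ell$ with $c(t_i)\in K_{v_i}$ for all $i$.
\begin{itemize}
\item Two distinct vertices $u,w$ are \emph{occulted} if any $x\in K_u$ and $y\in K_w$ are joined by a segment which runs along some geodesic from $u$ to $w$.
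\item Two vertices $u,w$ at distance $2$ are \emph{strictly occulted} if every segment from $K_u$ to $K_w$ meets $\Omega_v$ for some common neighbor $v$ of $u$ and $w$.
\item A geodesic $(v_0,\dots,v_n)$ with $n\ge2$ is \emph{pinched} if $K_{v_1}\cap\dots\cap K_{v_{n-1}}\neq\varnothing$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:strict}
Let $X$ be a $\rho$-equivariant graph of domains, with finite intervals and no infinite clique. Suppose that $\rho$ is discrete and faithful on each $\Gamma_v$, and that
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item $\Omega_u\not\subset\Omega_v$ whenever $d(u,v)=1$;
\item $\Omega_u\cap\Omega_w=\varnothing$ whenever $d(u,w)=2$;
\item any two vertices at distance $2$ are strictly occulted.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The representation $\rho$ is discrete and faithful, and $\Omega_u\cap\Omega_w=\varnothing$ whenever $d(u,w)\ge2$.
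\item If $X$ is a tree with at least three vertices, then $\Omega$ is a domain.
\item If $X$ is unbounded and $\Omega_e\subset U$ for every edge $e$, then $\Omega$ is convex. It is a domain if moreover $\rho$ is irreducible.
\end{enumerate}
\end{theorem}

The main theorem of \cite{DGK} is the case where $X$ is a tree and, in addition, adjacent domains intersect (see Section~\ref{subsec:DGK}). Theorem~\ref{thm:strict} also applies to all locally finite graphs and to the $1$-skeleta of all CAT(0) cube complexes. Every torsion-free, Gromov hyperbolic, convex cocompact group arises from it with trivial vertex stabilizers, even one with Property~(T) (Proposition~\ref{prop:hyp}). When $X$ is not a tree, some further assumption is needed to obtain an invariant domain (Example~\ref{ex:hopf}).

\subsection{The exact condition for occultation to propagate}

It is observed in \cite[\S\,2.2]{DGK} that weak occultation of triples does not propagate, even in a tree. We show that pinched geodesics are the only obstruction.

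\begin{theorem}\label{thm:prop}
For a graph of domains with finite intervals, consider the conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item any two vertices at distance $2$ are strictly occulted;
\item the two ends of any pinched geodesic are occulted;
\item any two distinct vertices are occulted.
\end{enumerate}
Then \textup{(i)} $\Rightarrow$ \textup{(ii)} $\Leftrightarrow$ \textup{(iii)}.
\end{theorem}

For instance, if $K_u\cap K_w=\varnothing$ whenever $d(u,w)=2$, then (ii) involves only geodesics of length $2$ or $3$. For graphs of groups, Theorem~\ref{thm:prop} allows us to weaken all three conditions (O1)--(O3) at once.

\begin{theorem}\label{thm:tree}
Let $T$ be a $\rho$-equivariant tree of domains with at least one edge, on which $\Gamma$ acts without inversion. Suppose that $\rho$ is discrete and faithful on each $\Gamma_v$, and that
\begin{itemize}
\item the two ends of any pinched geodesic are occulted;
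\item for some $R\ge1$, the domains along a geodesic of length $R$ never have a common point.
\end{itemize}
Then $\rho$ is discrete and faithful, and $\Omega=\Conv(U)$. If no $\Omega_e$ is the whole sphere, then $\Omega$ is convex; it is a domain if moreover $\rho$ is irreducible.
\end{theorem}

Irreducibility can be replaced by a condition at a single edge (Proposition~\ref{prop:proper}).

The proof in \cite{DGK} contracts the edges of the tree one at a time. We minimize length instead, as in Birkhoff's curve shortening and the Tietze--Nakajima theorem. A shortest curve running along a geodesic of $X$ can have a corner only where a subgeodesic is pinched, and there the hypothesis provides a shortcut. Replacing a piece of a geodesic by a better one is a familiar device in metric graph theory, see Bandelt--Chepoi \cite{BCh}.

\subsection{A combination theorem for arbitrary graphs}

Theorem~\ref{thm:prop} is false without finite intervals. Moreover, even on a line, no bound on the length of the geodesics in (ii) is sufficient (Example~\ref{ex:fan}). Our second criterion is tested on paths of length at most $4$, in any graph.

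\begin{definition}\label{def:CH}
A segment is \emph{carried} by a path $(v_0,\dots,v_m)$ if it is a concatenation of segments $\sigma_0,\dots,\sigma_m$ with $\sigma_i\subset\Omega_{v_i}$. Given $t\ge0$, we consider the following conditions on a graph of domains.
\begin{itemize}[leftmargin=3em]
\item[(C)] If $u,w$ are adjacent, then every segment from $\Omega_u$ to $\Omega_w$ is carried by some path from $u$ to $w$.
\item[(H$_t$)] For every path $(v_0,\dots,v_4)$, the set $O=\Conv(\Omega_{v_0}\cup\dots\cup\Omega_{v_4})$ is a domain, and if $d(v_1,v_3)=2$, then
$$d_O(\Omega_{v_1},\Omega_{v_3})\ \ge\ \log(2\cosh t).$$
\item[(S)] For some vertex $v$, the set $\bigcup_{d(v,w)\le1}\Omega_w$ is contained in a domain.
\end{itemize}
For a $\rho$-equivariant graph of domains we also consider:
\begin{itemize}[leftmargin=3em]
\item[(D)] For some vertex $v$, the identity is not in the closure of $\{\rho(\gamma)\mid\gamma\ne1,\ d(v,\gamma v)\le1\}$.
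\end{itemize}
\end{definition}

The distance between two sets is the infimum of the distances between their points. Condition (D) holds, for example, if $\rho$ is discrete and faithful on $\Gamma_v$ and the sets $K_w$, for $w$ adjacent to $v$, stay away from $K_v$ in the Hausdorff metric.

\begin{theorem}\label{thm:hilbert}
Let $X$ be any graph of domains satisfying \textup{(C)} and \textup{(H$_t$)}, where $t\ge0$.
\begin{enumerate}
\item The set $U$ is convex, and $\Omega_u\cap\Omega_w=\varnothing$ whenever $d(u,w)\ge2$.
\item If $t>0$ and \textup{(S)} holds, then $U$ is a domain, and for all vertices $u,w$,
$$d_U(\Omega_u,\Omega_w)\ \ge\ t\,\lfloor d(u,w)/2\rfloor .$$
\item If $X$ is $\rho$-equivariant and \textup{(D)} holds, then $\rho$ is discrete and faithful.
\end{enumerate}
Conversely, let $X$ be a graph of domains such that $U$ is a domain, and such that $d(u,w)\le1$ whenever $d_U(\Omega_u,\Omega_w)<\log(2\cosh t)$. Then \textup{(C)}, \textup{(H$_t$)} and \textup{(S)} hold.
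\end{theorem}

By the converse, applied to a cover by Hilbert balls, every discrete group preserving a domain arises from Theorem~\ref{thm:hilbert}. The constant $\log2$ in (H$_0$) is optimal: with any smaller constant, (1) and (3) fail in every dimension (Example~\ref{ex:fan}). It corresponds to a cross-ratio equal to $4$, the threshold in Vinberg's condition $a_{ij}a_{ji}\ge4$ for a pair of reflections \cite{Vi}. Note that Theorem~\ref{thm:hilbert} does not supersede Theorem~\ref{thm:strict}, which requires no quantitative separation.

\subsection{A necessary and sufficient condition for convex cocompactness}

Let $\Gamma$ be a discrete group preserving a domain $O$. Following \cite{DGKcc}, the action is \emph{naively convex cocompact} if it is cocompact on some nonempty invariant closed convex subset $\C$ of $O$; we allow $\Gamma$ to be finite here. For infinite $\Gamma$, it is \emph{convex cocompact} if $\C$ can be chosen so that $\overline\C$ contains all accumulation points of all $\Gamma$-orbits of $O$.

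Sufficient conditions for a graph of groups to have these properties are given in \cite[Th.\,6.1]{DGK}. We obtain a characterization, valid for finite complexes of groups. For a graph $Y$ and $r\ge1$, let $Y^r$ be the graph with the same vertices in which distinct vertices are adjacent if their distance in $Y$ is at most $r$.

\begin{theorem}\label{thm:cc}
Let $\Gamma$ be an infinite group acting on a graph $Y$ with finitely many orbits of vertices, and let $\rho:\Gamma\to\SL^\pm(V)$ be a representation. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The representation $\rho$ is discrete and faithful, and there is an invariant domain on which $\Gamma$ and all the $\Gamma_v$ act naively convex cocompactly.
\item For some $r\ge1$ and $t>0$, there are two $\rho$-equivariant graphs of domains $(\Omega_v)$ and $(\Omega'_v)$ over $Y^r$, with $\Omega'_v\subset\Omega_v$, such that
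\begin{itemize}
\item $(\Omega_v)$ satisfies \textup{(C)}, \textup{(H$_t$)}, \textup{(S)}, \textup{(D)}, and $(\Omega'_v)$ satisfies \textup{(C)};
\item each $\Gamma_v$ acts cocompactly on $\overline{\Omega'_v}\cap\Omega_v$.
\end{itemize}
\end{enumerate}
The equivalence remains true if in \textup{(a)} we ask that $\Gamma$ act convex cocompactly, and in \textup{(b)} we add the following condition, where $d$ is the distance in $Y^r$:
\begin{itemize}[leftmargin=3em]
\item[\textup{(E)}] for every $v$, the boundary of $\bigcup_{d(v,w)\le1}\Omega'_w$ contains no nontrivial segment lying in $\Omega_v$.
\end{itemize}
\end{theorem}

We do not claim any a priori bound on $r$.

\subsection{Organization of the paper}

Section~\ref{sec:graphs} contains the proof of Theorem~\ref{thm:prop} and its consequences for trees. Group actions enter in Section~\ref{sec:groups}, where we prove Theorems~\ref{thm:strict} and~\ref{thm:tree}. Theorem~\ref{thm:hilbert} is proved in Section~\ref{sec:hilbert}, independently of what precedes, and Theorem~\ref{thm:cc} in Section~\ref{sec:cc}. Section~\ref{sec:ex} compares the scope of these results with that of \cite{DGK} and gives the counterexamples mentioned above.

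\section{Graphs of domains}\label{sec:graphs}

In this section we prove Theorem~\ref{thm:prop}, and then study the convex hull of a tree of domains. No group is involved.

\subsection{Taut curves}

Let $X$ be a graph of domains with finite intervals, satisfying (i) or (ii) of Theorem~\ref{thm:prop}. Fix vertices $u,w$ at distance $n\ge1$. For $x\in K_u$ and $y\in K_w$, set
$$L(x,y):=\min\sum_{i=1}^n|x_{i-1}x_i|,$$
the minimum being over all geodesics $(v_0,\dots,v_n)$ from $u$ to $w$ and all points $x_i\in K_{v_i}$ with $x_0=x$ and $x_n=y$. It is attained, because there are finitely many geodesics and the $K_v$ are compact. The function $L(x,\cdot)$ is $1$-Lipschitz on $K_w$.

Any curve from $x$ to $y$ running along a geodesic from $u$ to $w$ has length at least $L(x,y)$. We call such a curve \emph{taut} if it has unit speed and length $L(x,y)$. Taut curves exist. A \emph{marking} of a taut curve is a choice of geodesic $(v_i)$ and of times $(t_i)$ as in Definition~\ref{def:occ}. For any marking, the restriction to each $[t_{i-1},t_i]$ is a segment.

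\begin{lemma}\label{lem:taut}
Every taut curve is a local geodesic of $\Sph$.
\end{lemma}

\begin{proof}
Let $c:[0,\ell]\to\Sph$ be taut, and $0<t<\ell$. We show that $c$ is a segment near time $t$. Choose a marking in which as few of the $t_i$ as possible are equal to $t$. If none is, we are done. Otherwise
$$t_{i-1}<t=t_i=\dots=t_j<t_{j+1}\qquad\text{for some }1\le i\le j\le n-1.$$

We claim that $v_{i-1}$ and $v_{j+1}$ are occulted. Under (ii) this is clear, since $c(t)\in K_{v_i}\cap\dots\cap K_{v_j}$. Under (i), it is enough to show that $i=j$. If $j>i$, then $c|_{[t_{i-1},t]}$ is a nontrivial segment from $K_{v_{i-1}}$ to $K_{v_{i+1}}$. It meets $\Omega_{v'}$ for some common neighbor $v'$ of $v_{i-1}$ and $v_{i+1}$. As $\Omega_{v'}$ is open, it does so at a time $t'<t$. Replacing $(v_i,t_i)$ by $(v',t')$ contradicts the choice of marking. This proves the claim.

Hence some segment from $c(t_{i-1})$ to $c(t_{j+1})$ runs along a geodesic from $v_{i-1}$ to $v_{j+1}$. Substituting it for $c|_{[t_{i-1},t_{j+1}]}$ gives a curve which runs along a geodesic from $u$ to $w$. This curve cannot be shorter than $c$, so $c|_{[t_{i-1},t_{j+1}]}$ is itself a segment.
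\end{proof}

\subsection{From local to global occultation}

It remains to rule out long arcs of great circles. We use the classical argument showing that a geodesic does not minimize past a cut point.

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
The implication (iii) $\Rightarrow$ (ii) is trivial. Assume (i) or (ii). By Lemma~\ref{lem:taut}, to prove (iii) it is enough to show that $L\le\pi$ on $K_u\times K_w$.

Suppose $L(x,y)>\pi$ for some $x$ and $y$. Keeping $x$ fixed, this remains true for all $y$ in a nonempty open subset of $\Omega_w$. Since $\dim\Sph\ge2$, that subset is not covered by finitely many great circles. So there are infinitely many taut curves of length $>\pi$ starting at $x$ and lying on pairwise distinct great circles. Mark each of them. Two of them, say $c$ and $c'$, have the same geodesic $(v_i)$ and the same index $j$ such that $t_j\le\pi<t_{j+1}$.

We have $c(\pi)=c'(\pi)=-x$. Follow $c'$ until time $\pi$, and $c$ afterwards. The resulting curve runs along $(v_i)$ and has the same endpoints and length as $c$, so it is taut. But it has a corner at time $\pi$, contradicting Lemma~\ref{lem:taut}.
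\end{proof}

\begin{lemma}\label{lem:overlap}
In a graph of domains with finite intervals, let $u,w$ be occulted vertices with $\Omega_u\cap\Omega_w\neq\varnothing$. Then the domains along some geodesic from $u$ to $w$ have a common point.
\end{lemma}

\begin{proof}
Choose $x\in\Omega_u\cap\Omega_w$ outside the finitely many nowhere dense sets $\partial\Omega_v$, for $v$ on a geodesic from $u$ to $w$. The constant segment at $x$ runs along a geodesic $(v_i)$ from $u$ to $w$. Then $x\in K_{v_i}\smallsetminus\partial\Omega_{v_i}=\Omega_{v_i}$ for all $i$.
\end{proof}

\subsection{Convex hulls of trees of domains}

Let $T$ be a tree of domains with at least one edge, in which any two distinct vertices are occulted. Let $C_v\subset V\smallsetminus\{0\}$ be the open cone over $\Omega_v$. For an edge $e=\{u,v\}$, the open cone $C_e:=C_u+C_v$ contains $C_u$ and $C_v$, and its set of rays is $\Omega_e$. We set $C:=\bigcup_eC_e$.

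For $\phi\in V^*$, let $N_\phi$ be the set of vertices $v$ such that $\phi$ takes a negative value on $K_v$, or equivalently on $\Omega_v$. An open hemisphere contains the segment between any two of its points. Therefore
\begin{equation}\label{eq:subtree}
\text{$N_\phi$ is empty or is the vertex set of a subtree.}
\end{equation}

\begin{proposition}\label{prop:hull}
The cone $C$ is convex. Hence $\Omega=\Conv(U)$, and $\Omega$ is convex unless some $\Omega_e$ is the whole sphere.
\end{proposition}

\begin{proof}
Let $v$ lie strictly between $u$ and $w$, and let $z\in C_u$ and $z'\in C_w$. Then
\begin{equation}\label{eq:between}
\alpha z+\beta z'\in C_v\quad\text{for some }\alpha,\beta\ge0\text{ with }\max(\alpha,\beta)=1.
\end{equation}
Indeed, otherwise some linear form $\phi$ is positive on $C_v$ and nonpositive at $z$ and $z'$. As $C_u$ and $C_w$ are open, we get $u,w\in N_\phi$ and $v\notin N_\phi$, contradicting \eqref{eq:subtree}.

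Any two edges lie on a common geodesic $(v_0,\dots,v_n)$. So a sum of two elements of $C$ can be written $z_0+\dots+z_n$, with $z_i\in C_{v_i}\cup\{0\}$ not all zero. Let $p$ and $q$ be the first and last indices with $z_i\ne0$, and choose the expression so that $q-p$ is minimal. If $q-p\ge2$, apply \eqref{eq:between} to $z_p,z_q$ and $v_{p+1}$, and transfer $\alpha z_p+\beta z_q$ to the term of index $p+1$. This kills $z_p$ or $z_q$, contradicting minimality. Thus $q-p\le1$ and the sum lies in $C$.

Finally, $0\in C$ only if some open cone $C_e$ contains $0$, in which case $C_e=V$.
\end{proof}

For adjacent vertices $v,w$, let $T(v,w)$ be the set of vertices closer to $w$ than to $v$.

\begin{lemma}\label{lem:side}
Let $v,w$ be adjacent, and let $\phi\in V^*$ be positive on all of $K_w$ but not on all of $K_v$. Then $\phi\ge0$ on $K_s$ for every $s\in T(v,w)$.
\end{lemma}

\begin{proof}
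Otherwise a small perturbation $\phi'$ of $\phi$ satisfies $v,s\in N_{\phi'}$ and $w\notin N_{\phi'}$, contradicting \eqref{eq:subtree}.
\end{proof}

\begin{proposition}\label{prop:proper}
Let $e=\{u,v\}$ be an edge. Suppose that $\Omega_e$ is a domain, that neither of $\Omega_u,\Omega_v$ contains the other, and that the ends of every geodesic of length $2$ containing $e$ are strictly occulted. Then $\Omega$ is a domain.
\end{proposition}

\begin{proof}
We first find a common supporting hyperplane, as in \cite[Lem.\,2.5]{DGK}. Let $C_u^*$ and $C_v^*$ be the open cones of linear forms positive on $K_u$ and on $K_v$. Their intersection $Q$ is nonempty, and $\partial Q\smallsetminus\{0\}$ is connected since $\dim V\ge3$. This set is covered by the closed sets $\partial C^*_u$ and $\partial C^*_v$. It meets both, since neither of $C_u^*,C_v^*$ contains the other. So there is a form $\phi\ne0$ which is nonnegative on $K_u\cup K_v$ and vanishes at points $x\in K_u$ and $y\in K_v$.

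Let $w\ne u$ be a neighbor of $v$. Then $\phi>0$ on $K_w$: otherwise some segment from $x$ to $K_w$ would lie in $\{\phi\le0\}$, and would miss $\Omega_v$. The same holds for the neighbors of $u$ other than $v$. By Lemma~\ref{lem:side}, we have $\phi\ge0$ on $C$.

Suppose that $\overline C$ contains a line $\RR p$. Then $\phi(p)=0$. After possibly replacing $p$ by $-p$, there is $\chi\in Q$ with $\chi(p)<0$. The subtree $N_\chi$ is nonempty and contains neither $u$ nor $v$. By symmetry, we may assume that $N_\chi\subset T(v,w)$ for a neighbor $w\ne u$ of $v$.

Choose $\psi\in C_v^*\smallsetminus C_u^*$. By Lemma~\ref{lem:side}, it is nonnegative on $K_s$ for all $s\in T(u,v)\supset T(v,w)$. For $0<\lambda\ll\varepsilon\ll1$, the form $\phi+\lambda\chi-\varepsilon\psi$ is positive on $K_w$ and negative at $y$. By Lemma~\ref{lem:side} again, it is nonnegative on $K_s$ for all $s\in T(v,w)$, and therefore so is $\phi+\lambda\chi$. For the remaining vertices $s$, both $\phi$ and $\chi$ are nonnegative on $K_s$. Thus $\phi+\lambda\chi\ge0$ on $\overline C$, although this form is negative at $p$: a contradiction.
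\end{proof}

\section{Convex combination for groups acting on graphs}\label{sec:groups}

We now add a group action. Recall that $\rho$ is discrete and faithful if and only if there is no sequence of elements $\gamma_n\neq1$ with $\rho(\gamma_n)\to1$. Also, a nonempty convex open subset of $\Sph$ invariant under an irreducible group is a domain. Indeed, the largest linear subspace contained in the closure of its cone is invariant and different from $V$.

\subsection{Proof of Theorem~\ref{thm:strict}}

By Theorem~\ref{thm:prop}, any two distinct vertices are occulted.

(1) Lemma~\ref{lem:overlap} and (O2) show that $\Omega_u\cap\Omega_w=\varnothing$ whenever $d(u,w)\ge2$. Thus any set of vertices whose domains have a common point is a clique. As there is no infinite clique, there is a maximal such set $F$, and it is finite. Fix $v\in F$ and $x\in\bigcap_{w\in F}\Omega_w$.

Suppose $\gamma_n\ne1$ and $\rho(\gamma_n)\to1$. For large $n$ we have $x\in\Omega_{\gamma_nv}$, hence $\gamma_nv\in F$. Along a subsequence, $\gamma_nv$ is a constant vertex $w$. Then $K_w=\rho(\gamma_n)K_v\to K_v$, so $w=v$ by (O1). Thus $\gamma_n\in\Gamma_v$, contradicting the assumption on $\rho|_{\Gamma_v}$.

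(2) Let $(u,v,w)$ be a geodesic. By Proposition~\ref{prop:proper}, it is enough to check that $\Conv(\Omega_u\cup\Omega_v)$ is a domain, that is, $K_u\cap(-K_v)=\varnothing$. Suppose $a\in K_u$ and $-a\in K_v$. By (O1) there is $c\in\Omega_w\smallsetminus K_v$; in particular $c\ne-a$. By (O3) we have $\alpha a+\beta c\in C_v$ for some $\alpha,\beta\ge0$. Adding $-\alpha a\in\overline{C_v}$ gives $\beta c\in C_v$, a contradiction.

(3) Here $\Omega=U$. Let $x\in\Omega_u$ and $y\in\Omega_w$ be non-antipodal, with $u\neq w$. The segment $c$ from $x$ to $y$ runs along a geodesic $(v_0,\dots,v_n)$ from $u$ to $w$, with times $(t_i)$. Applying (O3) to $c|_{[t_{i-1},t_{i+1}]}$ for $i=1,\dots,n-1$ in turn, we can change $(v_i,t_i)$ so that $c(t_i)\in\Omega_{v_i}$. Each $c([t_{i-1},t_i])$ then lies in some $\Omega_e$. So $U$ contains the segment between any two of its points which are not antipodal.

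If the open set $U$ contained two antipodal points, it would therefore be all of $\Sph$. Finitely many of the domains would cover $\Sph$, and $X$ would be bounded by (1). Hence $U$ is convex, and it is a domain if $\rho$ is irreducible. \qed

\subsection{Proof of Theorem~\ref{thm:tree}}

The statements about $\Omega$ follow from Theorem~\ref{thm:prop} and Proposition~\ref{prop:hull}. Let us show that $\rho$ is discrete and faithful.

Fix a vertex $v$. The set $\mathcal N:=\{g\mid g\Omega_v\cap\Omega_v\ne\varnothing\}$ is a neighborhood of $1$ in $\SL^\pm(V)$. By Lemma~\ref{lem:overlap}, we have $d(v,\gamma v)<R$ whenever $\rho(\gamma)\in\mathcal N$. Choose a neighborhood $\mathcal W$ of $1$ with $\mathcal W^{2R}\subset\mathcal N$, and set $F:=\rho^{-1}(\mathcal W)$. It is enough to show that $F$ is contained in a vertex stabilizer.

If $\gamma\in F\cdot F$, then $d(v,\gamma^Rv)<R$. So $\gamma$ has translation length $0$ and fixes a vertex. If two automorphisms of a tree and their product each fix a vertex, then the two have a common fixed vertex \cite[\S\,I.6.5]{Se}. Hence the fixed subtrees $T^\gamma$, for $\gamma\in F$, intersect pairwise.

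Let $p_\gamma$ be the vertex of $T^\gamma$ closest to $v$, so that $d(v,p_\gamma)=d(v,\gamma v)/2<R$. Choose $\gamma_0\in F$ with $d(v,p_{\gamma_0})$ maximal. Given $\gamma\in F$, take $q\in T^\gamma\cap T^{\gamma_0}$. Both $p_\gamma$ and $p_{\gamma_0}$ lie on the geodesic from $v$ to $q$, and by maximality $p_{\gamma_0}$ lies between $p_\gamma$ and $q$. So every $\gamma\in F$ fixes $p_{\gamma_0}$. \qed

\subsection{The theorem of Danciger--Gu\'eritaud--Kassel as a special case}\label{subsec:DGK}

In \cite[Th.\,3.4]{DGK} one is given a representation into $\PGL(V)$, discrete and faithful on vertex groups, and an equivariant family of properly convex open subsets of $\PP(V)$ over a Bass--Serre tree (which we take to have at least three vertices). The sets $A,B,A'$ along any geodesic of length $2$ are assumed to satisfy the following: $A$ and $A'$ are disjoint, each meets $B$ without being contained in it, and every hyperplane meeting both $\overline A$ and $\overline{A'}$ meets $B$.

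Such a triple lies in an affine chart \cite[Lem.\,2.4]{DGK}. So a lift to $\Sph$ of one of the sets meets exactly one lift of each adjacent set. There are thus exactly two ways, opposite to each other, to lift the whole family so that adjacent lifts intersect. Fixing one determines a lift $\rho$ of the representation to $\SL^\pm(V)$ for which the lifted family is equivariant.

Conditions (O1) and (O2) are clear. For (O3), keep the names $A,B,A'$ for the lifts, and suppose that a segment from $\overline A$ to $\overline{A'}$ misses $B$. Some linear form is then positive on $B$ and nonpositive on the segment. Since $A$ and $A'$ meet $B$, this form vanishes somewhere on $\overline A$ and somewhere on $\overline{A'}$, contrary to assumption. So Theorem~\ref{thm:strict}.(1)--(2) applies. Its conclusions descend to $\PP(V)$ and $\PGL(V)$, because the stabilizer of the domain $\Omega$ is a closed subgroup not containing $-1$.

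\section{Convex combination from local Hilbert distances}\label{sec:hilbert}

In this section we prove Theorem~\ref{thm:hilbert}. We glue the domains into a projective manifold and show that any two of its points are joined by a segment, by a continuity argument in the manner of Koszul \cite{Kos} and Kobayashi \cite{Kob}. The new ingredient is Lemma~\ref{lem:gap}, which takes the place of completeness.

\subsection{Reminders: cross-ratios}\label{subsec:hilbert}

For distinct points $a,b,b',a'$ in this order on a segment of length $<\pi$, set
$$[a:b:b':a']:=\frac{\sin|ab'|\,\sin|ba'|}{\sin|ab|\,\sin|b'a'|}.$$
This is a projective invariant. The Hilbert metric of a domain $O$ is $d_O(b,b')=\frac12\log[a:b:b':a']$, where $a,a'\in\partial O$. It decreases when $O$ increases. The same formula defines a metric $d_J$ on any open arc $J$ of a great circle of length $<\pi$, making it isometric to $\RR$. For four points of $J$, the cross-ratio is also given by the displayed formula with $\sinh d_J$ in place of $\sin|\cdot|$.

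\subsection{The glued manifold}

Assume (C) and (H$_t$). Applying (H$_t$) to paths $(u,u,v,w,w)$ shows that domains at distance $2$ are disjoint. So we get an equivalence relation on $\bigsqcup_v\Omega_v$ by identifying the copies of a point in $\Omega_u$ and in $\Omega_w$ exactly when $d(u,w)\le1$. Let $M$ be the quotient, $M_v\subset M$ the image of $\Omega_v$, and $\dev:M\to\Sph$ the natural map.

Each $M_v$ is open and is mapped homeomorphically onto $\Omega_v$, and $M_u\cap M_w=\varnothing$ if $d(u,w)\ge2$. It follows that $M$ is Hausdorff. In particular, a lift to $M$ of a curve of $\Sph$ is determined by any one of its points.

A \emph{segment of $M$} is a continuous lift of a segment of $\Sph$; we measure distances and cross-ratios along it using $\dev$. By compactness, the projection of a segment from $M_u$ to $M_w$ is carried by a path from $u$ to $w$. Conversely, a segment of $\Sph$ carried by a path from $u$ to $w$ lifts to a segment from $M_u$ to $M_w$. Thus (C) gives:
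\begin{equation}\label{eq:see}
\text{if $d(u,w)\le1$, any $x\in M_u$ and $y\in M_w$ are joined by a segment of $M$.}
\end{equation}
In particular $M$ is connected.

Call two points $b,b'\in M$ \emph{distant} if $b\in M_u$ and $b'\in M_w$ for some $u,w$ with $d(u,w)\ge2$. Call them \emph{$2$-distant} if we can take $d(u,w)=2$. Both are open conditions.

\begin{lemma}\label{lem:distant}
\begin{enumerate}
\item If $b,b'$ are distant points on a segment of $M$, then some point of the subsegment from $b$ to $b'$ is $2$-distant from $b$.
\item Every point of $M$ has a neighborhood containing no pair of distant points.
\item Let $a,b,b',a'$ be distinct points in this order on a segment of $M$. Suppose that $b,b'$ are $2$-distant, and that neither $a,b$ nor $b',a'$ are distant. Then $|aa'|<\pi$ and
$$[a:b:b':a']\ge4\cosh^2t .$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path from $u$ to $w$, where $d(u,w)\geq2$, contains a vertex at distance $2$ from $u$. Apply this to a path carrying the subsegment.

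(2) Take a neighborhood inside some $M_v$, of diameter $<\log2$ for $d_{\Omega_v}$. Suppose it contains $b\in M_u$ and $b'\in M_w$ with $d(u,w)\ge2$. Then $v$ is a common neighbor of $u$ and $w$. The hull $O$ of the path $(u,u,v,w,w)$ contains $\Omega_v$, so $d_O(\dev b,\dev b')<\log2$. This contradicts (H$_t$).

(3) Let $b\in M_{v_1}$ and $b'\in M_{v_3}$ with $d(v_1,v_3)=2$, and let $v_2$ be a common neighbor. Choose $v_0,v_4$ with $a\in M_{v_0}$ and $a'\in M_{v_4}$. By assumption $(v_0,\dots,v_4)$ is a path. Its hull $O$ is a domain containing $\dev a$ and $\dev a'$. So $|aa'|<\pi$, the segment between these points lies in $O$, and
$$\tfrac12\log[a:b:b':a']\ge d_O(\dev b,\dev b')\ge\log(2\cosh t).\qedhere$$
\end{proof}

\subsection{A minimum principle}

The next lemma says that distant points cannot crowd together in the middle of a segment unless they do so at one of its ends.

\begin{lemma}\label{lem:gap}
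Let $\sigma$ be a segment of $M$, and $\delta>0$. Suppose that, for each endpoint of $\sigma$, the part of $\sigma$ within distance $\delta$ of that endpoint contains no pair of distant points. Then $|bb'|\ge\delta/3$ for all distant points $b,b'$ on $\sigma$.
\end{lemma}

\begin{proof}
Let $g$ be the infimum of $|bb'|$ over distant pairs on $\sigma$. By Lemma~\ref{lem:distant}.(2) and compactness, $g>0$. Suppose $g<\delta/3$. By Lemma~\ref{lem:distant}.(1), there are $2$-distant points $b,b'$ on $\sigma$ with $s:=|bb'|<\delta/3$ arbitrarily close to $g$. Both are more than $2\delta/3$ away from each endpoint of $\sigma$; in particular $0<g<\pi$.

For $0<\alpha<g$, we can thus find $a,a'$ on $\sigma$, with $a,b,b',a'$ in this order and $|ab|=|b'a'|=\alpha$. By the definition of $g$, Lemma~\ref{lem:distant}.(3) applies, and
$$\frac{\sin^2(\alpha+s)}{\sin^2\alpha}\ge4 .$$
Letting $\alpha$ and $s$ tend to $g$ gives $4\cos^2g\ge4$, which is absurd.
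\end{proof}

\begin{lemma}\label{lem:pi}
Every segment of $M$ has length $<\pi$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ lifts a half great circle from $x$ to $-x$. By (H$_t$), the union of two equal or adjacent domains contains no antipodal points. So the endpoints of $\sigma$ are distant, and by openness so are two interior points $b,b'$. By Lemma~\ref{lem:distant}.(2), there are nontrivial initial and final subsegments of $\sigma$, each containing no distant pair.

The notions of segment and of distant pair do not depend on the scalar product, so Lemma~\ref{lem:gap} holds for any choice of it. Change it by keeping $x$ orthogonal to $x^\perp$, leaving it unchanged on $x^\perp$, and giving $x$ norm $\varepsilon$. As $\varepsilon\to0$, the distance from any interior point of $\sigma$ to the midpoint tends to $0$. So the two end subsegments eventually have length $>1$, while $|bb'|\to0$. This contradicts Lemma~\ref{lem:gap} with $\delta=1$.
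\end{proof}

\subsection{Joining points by segments}

For $x\in M$, let $E_x$ be the set of points joined to $x$ by a segment of $M$. By Lemma~\ref{lem:pi} and uniqueness of lifts, $\dev$ is injective on $E_x$. The set $E_x$ is open: a segment of length $<\pi$ depends continuously on its endpoints, and nearby segments are carried by the same path.

\begin{proposition}\label{prop:visible}
We have $E_x=M$ for all $x\in M$.
\end{proposition}

\begin{proof}
Since $M$ is connected, it is enough to show that $E_x$ is closed. Let $\sigma_n:[0,1]\to M$ be segments of constant speed with $\sigma_n(0)=x$ and $\sigma_n(1)\to y\in M$. After passing to a subsequence, $\dev\circ\sigma_n$ converges uniformly to a segment $\sigma$ of $\Sph$.

Choose $0<\delta<1$ such that $x$ and $y$ have neighborhoods without distant pairs which are mapped homeomorphically onto the round balls of radius $2\delta$ about $\dev x$ and $\dev y$. For large $n$, Lemma~\ref{lem:gap} applies to $\sigma_n$ with this $\delta$. Set $\eta:=\delta/10$. Since $\pi\eta<\delta/3$, the points $\sigma_n(s)$ and $\sigma_n(s+\eta)$ are never distant.

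\smallskip\noindent
\emph{Claim. If $s\le1/2$ and $\sigma_n(s)$ converges in $M$, then $\sigma_n$ converges on $I:=[s,s+\eta/2]$ to a continuous lift of $\sigma|_I$.}
\smallskip

Let $M_u$ contain the limit of $\sigma_n(s)$, and set $p_n:=\sigma_n(s+\eta)$. For large $n$ we have $\sigma_n(s)\in M_u$, hence $p_n\in M_{w_n}$ with $d(u,w_n)\le1$. By \eqref{eq:see} we have $M_u\subset E_{p_n}$, and $\dev(E_{p_n})$ contains all segments from $\dev p_n$ to $\Omega_u$.

View points of $\Sph$ as unit vectors. Every point of $\sigma(I)$ is the ray of a vector
$$\sigma(s)+\beta\,\sigma(s+\eta)=\Big(\sigma(s)+\beta\big(\sigma(s+\eta)-\dev p_n\big)\Big)+\beta\dev p_n$$
with $0\le\beta\le1$. For large $n$ and all such $\beta$, the first term on the right lies in the open cone over $\Omega_u$. So we can fix $m$ such that $E:=E_{p_m}$ satisfies $M_u\subset E$ and $\sigma(I)\subset\dev(E)$. The map $\dev|_E$ is a homeomorphism onto an open set. For large $n$ this open set contains $\dev\circ\sigma_n(I)$, and $\sigma_n(s)\in E$. By uniqueness of lifts, $\sigma_n=(\dev|_E)^{-1}\circ\dev\circ\sigma_n$ on $I$. The claim follows.

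Applying the claim finitely many times, starting from $s=0$, we see that $\sigma_n$ converges on $[0,1/2]$ to a continuous lift of $\sigma$. The same argument, run backwards from $s=1$, applies on $[1/2,1]$. The limit is a segment of $M$ from $x$ to $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilbert}}

(1) By Proposition~\ref{prop:visible}, the map $\dev$ is injective, so $\Omega_u\cap\Omega_w=\varnothing$ whenever $d(u,w)\ge2$. Using also Lemma~\ref{lem:pi}, any two points of $U=\dev(M)$ are joined in $U$ by a segment of length $<\pi$. So $U$ is convex. From now on we identify $M$ with $U$.

(2) Let $J$ be the interior of a nontrivial segment of $U$, and suppose that $J$ contains a distant pair. Let $\tau$ be the infimum of $d_J$ over the distant pairs of $J$. Since $d_J$ dominates a positive multiple of the spherical distance, Lemma~\ref{lem:distant}.(2) and the compactness of $\overline J$ give $\tau>0$. We repeat the argument of Lemma~\ref{lem:gap} with the metric $d_J$, for which there is always room to place $a$ and $a'$. This yields
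$$4\cosh^2\tau=\frac{\sinh^22\tau}{\sinh^2\tau}\ge4\cosh^2t,$$
so $\tau\ge t$.

Now let $b,b'$ be distant, and let $J$ increase to the intersection $J_\infty$ of $U$ with the great circle through $b$ and $b'$. If $J_\infty$ had length $\pi$, then $d_J(b,b')$ would tend to $0$. As $t>0$, we conclude that $J_\infty$ has length $<\pi$, and $d_{J_\infty}(b,b')\ge t$.

If $U$ were not a domain, it would contain an open half great circle through each of its points. Take one through a point of $\Omega_v$, with $v$ as in (S). It contains no distant pair, so it lies in $\bigcup_{d(v,w)\le1}\Omega_w$, contradicting (S). Hence $U$ is a domain, and $d_U(b,b')\ge t$ for all distant $b,b'$.

A segment from $\Omega_u$ to $\Omega_w$ is carried by a path from $u$ to $w$. For $0\le k\le\lfloor d(u,w)/2\rfloor$, take the first vertex of the path at distance $2k$ from $u$, and a point of the corresponding piece of the segment. These points occur in order, and consecutive ones are distant. The inequality follows, since $d_U$ is additive along segments.

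(3) Let $v$ be as in (D). If $\gamma_n\neq1$ and $\rho(\gamma_n)\to1$, then $\Omega_{\gamma_nv}$ meets $\Omega_v$ for large $n$. So $d(v,\gamma_nv)\le1$ by (1), contradicting (D).

For the converse, note that intersecting domains belong to equal or adjacent vertices. So (C) follows from the convexity of $U$ and the compactness of segments. Condition (H$_t$) holds because $O\subset U$, whence $d_O\ge d_U$. Condition (S) is clear. \qed

\section{Convex cocompact complexes of groups}\label{sec:cc}

In this section we prove Theorem~\ref{thm:cc}. We use that a discrete group preserving a domain acts properly discontinuously on it, and that uniform Hilbert neighborhoods of convex sets are convex \cite[(18.12)]{Bu}. We also need the following result of \cite{DGKcc}; it combines the statements recalled in \cite[Facts 5.3, 5.5, 5.11]{DGK}.

\begin{fact}\label{fact:cc}
An infinite discrete group preserving a domain $O$ acts convex cocompactly on $O$ if and only if it acts cocompactly on an invariant closed convex subset of $O$, with nonempty interior, whose boundary in $O$ contains no nontrivial segment.
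\end{fact}

\subsection{Sufficiency}

Assume (b). By Theorem~\ref{thm:hilbert}, the representation $\rho$ is discrete and faithful and $U$ is a domain. Condition (H$_t$) passes to smaller domains, so $U':=\bigcup_v\Omega'_v$ is convex too.

The convex set $\C_v:=\overline{\Omega'_v}\cap\Omega_v$ is the $\Gamma_v$-orbit of a compact set. Since there are finitely many orbits of vertices, $\C:=\bigcup_v\C_v$ is the $\Gamma$-orbit of a compact set. By proper discontinuity, $\C_v$ and $\C$ are closed in $U$. As $U'\subset\C\subset\overline{U'}$, we get $\C=\overline{U'}\cap U$, which is convex. This proves (a).

By Theorem~\ref{thm:hilbert}.(1), the set $U'$ coincides inside $\Omega_v$ with $\bigcup_{d(v,w)\le1}\Omega'_w$. So if (E) holds, the boundary of $\C$ in $U$ contains no nontrivial segment. Then $\Gamma$ acts convex cocompactly on $U$ by Fact~\ref{fact:cc}.

\subsection{Necessity}

Assume (a), with invariant domain $O$. Write $N_s(\cdot)$ for the open $s$-neighborhood in $(O,d_O)$. Let $\C\subset O$ be an invariant closed convex set on which $\Gamma$ acts cocompactly. After thickening, we may assume that its interior $U'$ is nonempty. If the action is convex cocompact, we choose $\C$ as in Fact~\ref{fact:cc}. Set $U:=N_1(\C)$.

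Choose, equivariantly in $v$, nonempty $\Gamma_v$-invariant closed convex sets $A_v\subset O$ on which $\Gamma_v$ acts cocompactly. For large $s$, the sets $N_s(A_v)$ cover $\C$ and all meet $U'$. Define
$$\Omega'_v:=U'\cap N_s(A_v),\qquad\Omega_v:=U\cap N_{s+1}(A_v).$$
These are equivariant families of domains, with unions $U'$ and $U$. The set $\overline{\Omega'_v}\cap O$ is contained in $\Omega_v$. It is closed in $O$ and lies within distance $s$ of $A_v$, so $\Gamma_v$ acts cocompactly on it.

Each $\Omega_v$ lies in the $\Gamma_v$-orbit of a compact subset of $O$. By proper discontinuity and finiteness of the number of vertex orbits, a compact subset of $O$ meets $\Omega_v$ for only finitely many $v$. Since $U$ lies in the $\Gamma$-orbit of a compact subset of $O$, there is therefore $r\ge1$ such that any vertices $u,w$ with $d_O(\Omega_u,\Omega_w)<2$ are at distance at most $r$ in $Y$.

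We have $d_O\le d_U\le d_{U'}$ where defined, and $\log(2\cosh1)<2$. So the converse part of Theorem~\ref{thm:hilbert} shows that both families satisfy (C), (H$_1$) and (S) over $Y^r$. Condition (D) holds since $\rho$ is discrete and faithful. Finally, $U'$ coincides inside $\Omega_v$ with $\bigcup_{d(v,w)\le1}\Omega'_w$, so in the convex cocompact case (E) holds by the choice of $\C$. This completes the proof of Theorem~\ref{thm:cc}. \qed

\section{Examples and optimality}\label{sec:ex}

\subsection{Splittings excluded by strict occultation}

\begin{proposition}\label{prop:acyl}
Let $\Gamma$ act without inversion on a $\rho$-equivariant tree of domains satisfying \textup{(O3)}, with $\rho$ discrete and faithful on each $\Gamma_v$. Then the stabilizers of any two distinct edges have finite intersection.
\end{proposition}

\begin{proof}
The intersection fixes a geodesic $(u,v,w)$. If it is infinite, its image contains a sequence $(g_n)$ with $\|g_n\|\to\infty$ and $\|g_n^{-1}\|\to\infty$.

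For $a\in\Omega_u$ we then have $\|g_na\|\to\infty$. Indeed, choose a linear form $\psi\ge\|\cdot\|$ on $C_u$, and $\varepsilon>0$ with $a\pm\varepsilon z\in C_u$ for all unit vectors $z$. Then
$$2\varepsilon\|g_nz\|\le\|g_n(a+\varepsilon z)\|+\|g_n(a-\varepsilon z)\|\le2\psi(g_na).$$
Likewise $\|g_na'\|\to\infty$ for $a'\in\Omega_w$, and dually $\|\phi_0\circ g_n^{-1}\|\to\infty$ for any form $\phi_0$ positive on $K_v$.

Normalize these three sequences and extract limits. Since $(\phi_0\circ g_n^{-1})(g_na)$ and $(\phi_0\circ g_n^{-1})(g_na')$ are constant, we obtain a form which is positive on $\Omega_v$ and vanishes at a point of $K_u$ and at a point of $K_w$. A segment joining these points inside its kernel misses $\Omega_v$, contradicting (O3).
\end{proof}

\begin{example}
The closed nonorientable surface of genus $3$ has fundamental group
$$\Gamma=\langle a\rangle*_{a^2=[b,c]}\langle b,c\rangle .$$
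The element $a^2$ fixes two edges of the Bass--Serre tree. So no representation of this amalgam satisfies the hypotheses of \cite[Th.\,3.4]{DGK}. On the other hand, Theorem~\ref{thm:tree} applies to the holonomy of any hyperbolic structure. One takes as domains the components of the complement, in the Klein disk, of the lifts of the splitting geodesic. More generally, Theorem~\ref{thm:cc} accounts for every finite splitting of a convex cocompact group whose vertex groups are naively convex cocompact in the same domain.
\end{example}

\subsection{Groups which need not split}

\begin{proposition}\label{prop:hyp}
Let $\Gamma<\SL^\pm(V)$ be a torsion-free Gromov hyperbolic group acting convex cocompactly on a domain $O$. Then some locally finite Cayley graph of $\Gamma$ carries an equivariant graph of domains satisfying \textup{(O1)--(O3)}, with $\Omega_e\subset U$ for every edge $e$.
\end{proposition}

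\begin{proof}
Let $\C$ be as in Fact~\ref{fact:cc}, and $o$ a point of its interior $\C^\circ$. Let $Y$ be the Cayley graph of $\Gamma$ for a finite generating set. The orbit map $Y\to(\C,d_O)$ is a quasi-isometry, so triangles of $\C$ are $\delta$-slim for some $\delta$. By the Morse lemma, there is $s_0$ such that $vo$ is within $s_0$ of the segment $[uo,wo]$ whenever $v$ lies on a geodesic of $Y$ from $u$ to $w$.

Choose $s>s_0+2\delta$ so that the domains $\Omega_v:=\C^\circ\cap N_s(vo)$ cover $\C^\circ$. Then $U=\C^\circ$ is convex. If $\gamma\Omega_1\subset\Omega_1$, then $(\gamma^no)_{n\ge0}$ is bounded, so $\gamma=1$. This gives (O1).

Let $X=Y^r$, and let $u,w$ be at distance $2$ in $X$. A middle vertex $v$ of a geodesic of $Y$ from $u$ to $w$ is a common neighbor in $X$. The mutual distances of $uo,vo,wo$ tend to infinity with $r$, uniformly in $u$ and $w$. So (O2) holds for large $r$. Given $x\in K_u$ and $y\in K_w$, the quadrilateral $(uo,x,y,wo)$ is $2\delta$-slim and has two sides of length at most $s$. Hence, for large $r$, an interior point of $[x,y]$ lies within $s_0+2\delta$ of $vo$. That point is in $\C^\circ$ by the choice of $\C$, hence in $\Omega_v$. This is (O3).
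\end{proof}

This applies to torsion-free cocompact lattices of $\mathrm{Sp}(n,1)$, for $n\ge2$, which are convex cocompact in suitable projective spaces (see \cite[\S\,10.1]{DGK}). They have Property~(T), hence no nontrivial splitting.

\subsection{Sharpness of the hypotheses}

\begin{example}[Rotating sectors]\label{ex:fan}
Identify an open hemisphere of $\Sph$ with $\RR^n$, where $n\ge2$. Let $g$ be the rotation of the first two coordinates by a small angle $\theta>0$, with $\theta/\pi$ irrational. The representation $\rho:i\mapsto g^i$ of $\ZZ$ is not discrete. Let $A$ be the set of points $x$ of the open unit ball with $(x_1,x_2)\ne0$ and $|\arg(x_1,x_2)|<\theta$, and set $A_i:=g^iA$. The union of the $A_i$ is not convex, and $A_0\cap A_i\ne\varnothing$ for infinitely many $i$.

\smallskip
(1) \emph{Occultation at bounded range is not enough.} Place $A_i$ at the vertex $i$ of the line $\ZZ$. Then (O1) and (O2) hold. If $i<j$ and $(j-i+2)\theta<\pi$, the argument is monotonic along any segment from $A_i$ to $A_j$, so the segment meets the intermediate sectors in order. Passing to closures, $i$ and $j$ are occulted. For small $\theta$, occultation thus holds up to any prescribed distance, while the conclusions of Theorems~\ref{thm:prop} and~\ref{thm:tree} fail.

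\smallskip
(2) \emph{Theorem~\ref{thm:prop} needs finite intervals.} Write $A=\bigcup_{k\in\NN}B_k$, where the $B_k$ are domains with $\overline{B_k}\subset A$. Join distinct vertices $(i,k),(j,l)$ of $\ZZ\times\NN$ when $|i-j|\le1$, and set $\Omega_{(i,k)}:=g^iB_k$. Every segment from $A_{i-1}$ to $A_{i+1}$ meets $A_i$, so (i) holds. But $\Omega_{(0,k)}$ meets $\Omega_{(i,k)}$ for some $i>2$, and a common point does not lie in $A_2$. So (iii) fails.

\smallskip
(3) \emph{The constant $\log2$ is optimal.} Fix $N\ge2$, and join distinct $i,j\in\ZZ$ when $|i-j|\le N$. Set $\Omega_i:=A_i$, and assume $(4N+2)\theta<\pi/2$. Then (C), (S) and (D) hold, and all hulls lie in the unit ball. Consider a path $(v_0,\dots,v_4)$ with $v_1=i$, $v_3=j$ and $N<j-i\le2N$. Its hull $O$ lies in the wedge
$$(i-N-1)\theta<\arg(x_1,x_2)<(j+N+1)\theta .$$
The map sending $x$ to the ray of $(x_1,x_2)$ is projective, so it does not increase Hilbert distances. Therefore
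$$d_O(\Omega_i,\Omega_j)\ \ge\ \log\frac{\sin((j-i+N)\theta)}{\sin((N+2)\theta)}\ \ge\ \log\frac{\sin((2N+1)\theta)}{\sin((N+2)\theta)} .$$
The right-hand side is arbitrarily close to $\log2$ if $N$ is large and $N\theta$ is small. Yet conclusions (1) and (3) of Theorem~\ref{thm:hilbert} fail.
\end{example}

\begin{example}[Nested annuli]\label{ex:hopf}
Let $\dim V=3$, and identify an open hemisphere with $\RR^2$. Let $R$ be the rotation by $2\pi/3$, let $\ell_0$ be a nonzero linear form on $\RR^2$, and set $\ell_k:=\ell_0\circ R^{-k}$ for $k\in\ZZ/3\ZZ$. With $h:=\max_k\ell_k$, the three domains $A_k:=\{\ell_k>1,\ h<3\}$ cover the annulus $\{1<h<3\}$.

Join distinct vertices $(i,k),(j,l)$ of $\ZZ\times\ZZ/3\ZZ$ when $|i-j|\le1$, and set $\Omega_{(i,k)}:=2^iA_k$. This graph of domains is locally finite, and equivariant under the group $\ZZ$ generated by $2R$. Conditions (O1) and (O2) are clear. Condition (O3) holds because a segment from $\{h\le3\}$ to $\{h\ge4\}$ meets $\{2<h<6\}$.

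However, $2R$ preserves no domain. Indeed, iterating $(2R)^3=8\,\mathrm{Id}$ shows that the closure of such a domain would contain a point $\xi$ of the circle at infinity. It would then contain $R\xi$ and $R^2\xi$ as well, whereas $\xi+R\xi+R^2\xi=0$. So Theorem~\ref{thm:strict}.(2) does not extend to all graphs.
\end{example}

\end{document}
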